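\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\Ht}{\widetilde{\mathcal{H}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\title{\bf Exact and quasi-exact solvability of `discrete' quantum
mechanics from the dual closure relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the unified theorem of Odake and Sasaki on
exactly and quasi-exactly solvable `discrete' quantum mechanics.
The dual closure relation, which is linear in the Hamiltonian, is taken
as the starting point. Applied to powers of the sinusoidal coordinate,
it gives the spectrum and decides quasi-exact solvability.
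Its commutator with the Hamiltonian reduces the closure relation to one
evaluation on the constant function.
Shape invariance amounts to an affine substitution in the numerator of
the potential functions. Pure imaginary and real shifts are treated
together.
\end{abstract}

\section{Introduction}

In `discrete' quantum mechanics (QM) \cite{review}, a second order
difference operator takes the place of the Schr\"odinger operator.
Odake and Sasaki \cite{os} showed that a {\em sinusoidal coordinate\/}
$\eta(x)$ and a polynomial of degree $L$ in two variables determine a
`Hamiltonian' $\Ht$ which raises the degree of polynomials in $\eta$ by
at most $L-2$. For $L=2$ it is exactly solvable, satisfies the
{\em closure relation\/} and is {\em shape invariant\/} in the sense of
\cite{genden}. For $L=3,4$ it can be made {\em quasi-exactly solvable\/}
(QES), and for $L\geq5$ it cannot.

Most of the labour in \cite{os} lies in the case $L=2$. The closure
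relation is split into five functional equations, the last of them
quadratic in the potential functions, and these are to be checked by
substitution. Shape invariance is checked by substituting two lists of
shifted parameters, one for each type of shift.
The closure relation is also known as one of the two relations of
Zhedanov's Askey-Wilson algebra \cite{zhedanov}. In that context it has
been derived from the two eigenbases of a Leonard pair \cite{tv}, and its
coefficients have been obtained from the action on a Newton basis
\cite{koornwinder}.

In this paper we show that neither the substitution nor a special basis
is needed. The {\em dual closure relation\/} holds for every $L$ and takes
a few lines to prove. For $L=2$ it forces the difference of the two sides
of the closure relation to commute with $\eta$. That difference is
therefore a function, which is found by acting on the constant $1$.
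Shape invariance is obtained from one formula for the new parameters,
which is derived rather than verified.

Several ingredients are known. The conic attached to $\eta$ is that of
\cite{nsu,magnus}. The calculation of the dual closure relation is
essentially the one in \cite[\S3.2]{os} and \cite[\S5]{tv}.
For $L=2$, recursions equivalent to those of \S\ref{sec:poly} were used
by Vinet and Zhedanov \cite{vz}.
The commutator identity of \S\ref{sec:closure} is an instance of a
standard identity for cyclic derivatives \cite{ginzburg}. Terwilliger and
Vidunas \cite[\S5]{tv} use it to equate two structure constants after both
Askey-Wilson relations have been established, and in \cite{btvz} it
constrains structure constants in the form of the Jacobi identity.
The stability of the $L=2$ equations under divided differences is
classical \cite{nsu}, see \cite{castillo} for a recent account, and for
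imaginary shifts the partner potential \eqref{U} appears in a remark in
\cite[\S3.4.1]{os}.
What we believe to be new is the deduction of the closure relation from
its dual, together with the form \eqref{What} of the parameter shift.
No result of these works is assumed in the proofs.

The plan is the following. Section two fixes the setting, states the
theorem in \S\ref{sec:thm} and proves the part which holds for all $L$.
Section three treats $L=2$, with the closure relation in
\S\ref{sec:closure} and shape invariance in \S\ref{sec:shape}.
Section four treats $L\geq3$, and section five is a summary.
The Appendix lists the partner coordinates for real shifts.

\section{`Discrete' Quantum Mechanics}

\subsection{Hamiltonian}

Let $T$ be the shift $f(x)\mapsto f(x+\delta)$. There are two cases:
\begin{alignat*}{3}
  \textit{imaginary shifts}&:\quad&
  \delta&=-i\gamma\ \ (\gamma\in\mathbb{R}_{\neq0}),\quad
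  \varepsilon=1,\quad&& V_-=V_+^*,\\
  \textit{real shifts}&:\quad&
  \delta&=1,\quad\varepsilon=-1,\quad&&
  x\in\{0,\ldots,N\}\text{ or }\mathbb{Z}_{\geq0}.
\end{alignat*}
In the first case all functions are meromorphic in a connected domain
containing the shifted arguments, $f^*(x)\eqdef\overline{f(\bar x)}$, and
operators are compared coefficient by coefficient in $T$.
In the second case $V_-(0)=0$, $V_+(N)=0$ if the lattice is finite, and
$V_\pm>0$ elsewhere. The operators are then band matrices.
The Hamiltonian is
\begin{equation}
  \mathcal{H}=\varepsilon\bigl(\sqrt{V_+}\,T\sqrt{V_-}
  +\sqrt{V_-}\,T^{-1}\sqrt{V_+}-V_+-V_-\bigr)=\cA^\dagger\cA,
  \label{H}
\end{equation}
where, in the two cases respectively,
\begin{alignat}{2}
  \cA&=i\bigl(T^{\frac12}\sqrt{V_-}-T^{-\frac12}\sqrt{V_+}\bigr),\qquad&
  \cA^\dagger&=-i\bigl(\sqrt{V_+}\,T^{\frac12}
  -\sqrt{V_-}\,T^{-\frac12}\bigr),\n
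  \cA&=\sqrt{V_+}-T\sqrt{V_-},&
  \cA^\dagger&=\sqrt{V_+}-\sqrt{V_-}\,T^{-1}.
  \label{A}
\end{alignat}
Conjugation by a zero mode $\phi_0$ of $\cA$ turns $\mathcal{H}$ into
\begin{equation}
  \Ht=\varepsilon\bigl(V_+(x)(T-1)+V_-(x)(T^{-1}-1)\bigr).
  \label{Ht}
\end{equation}
As in \cite{os}, \eqref{Ht} is the primary object. The existence of a
normalisable $\phi_0$ and the hermiticity of $\mathcal{H}$ are conditions
on the individual model and are not asserted by the theorem.
Whenever $\phi_0$ exists, every relation between $\Ht$ and $\eta$ below
holds for $\mathcal{H}$ and $\eta$ as well.
Juxtaposition denotes the product of operators, and $\Ht\cdot f$ denotes
the action on a function $f$.

\subsection{sinusoidal coordinate and potential functions}

Write $\eta_j\eqdef\eta(x+j\delta)$ and $\eta_\pm\eqdef\eta_{\pm1}$.
A sinusoidal coordinate is a function $\eta$, real and increasing on the
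range of $x$, with $\eta(0)=0$ and
\begin{equation}
  \eta_++\eta_-=b\eta+s,\qquad \eta_+\eta_-=\eta^2-s\eta+t.
  \label{eta}
\end{equation}
Here $b=2+r>-2$, $s$ and $t$ are real constants. In the notation of
\cite{os}, $r=r_1^{(1)}$, $s=r_{-1}^{(2)}$ and
$t=\eta(\delta)\eta(-\delta)$.
It is also required that $\eta,\eta_+,\eta_-$ are pairwise distinct, as
functions for imaginary shifts and at each lattice point for real shifts.
The two equations \eqref{eta} say that
\begin{equation}
  \Phi(\eta,y)=(y-\eta_+)(y-\eta_-),\qquad
  \Phi(z,y)\eqdef z^2-bzy+y^2-s(z+y)+t.
  \label{Phi}
\end{equation}
Put $b=2\cosh\alpha$ with $\alpha>0$ or $\alpha\in i(0,\pi)$, and
$[a]\eqdef\sinh(a\alpha)/\sinh\alpha$. For $b=2$ put $[a]\eqdef a$.

The potential functions are
\begin{equation}
  V_\pm=\frac{W(\eta,\eta_\pm)}{(\eta_\pm-\eta)(\eta_\pm-\eta_\mp)},
  \qquad W(z,y)=\sum_{k+l\leq L}v_{k,l}\,z^ky^l,\quad
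  v_{k,l}\in\mathbb{R}.
  \label{V}
\end{equation}
Replacing $W$ by its remainder on division by $\Phi$, as a polynomial in
$y$, does not change $V_\pm$ or raise the total degree. So we take
$v_{k,l}=0$ for $l\geq2$ and write
\begin{equation}
  \varepsilon W(z,y)=u(z)+(y-z)w(z),\qquad
  u(z)=\sum_{k=0}^Lu_kz^k,\quad w(z)=\sum_{k=0}^{L-1}w_kz^k,
  \label{uw}
\end{equation}
with $u_k=\varepsilon(v_{k,0}+v_{k-1,1})$, $w_k=\varepsilon v_{k,1}$ and
$v_{-1,1}=0$.

Let $\cV_n$ be the space of polynomials in $\eta$ of degree at most $n$.
On a finite lattice, degrees are counted as in \cite{os} with $\eta$
regarded as an indeterminate. The resulting identities and inclusions
pass to the lattice by evaluation.

\subsection{statement of the theorem}
\label{sec:thm}

The theorem of \cite{os} consists of the following five statements.

\medskip\noindent
{\bf (A)} For every $L$ we have $\Ht\cV_n\subseteq\cV_{n+L-2}$, and the
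dual closure relation holds:
\begin{equation}
  [\eta,[\eta,\Ht]\,]=\Ht\,(r\eta^2+2s\eta-t)+[\eta,\Ht]\,(r\eta+s)+u(\eta).
  \label{dual}
\end{equation}

\noindent
{\bf (B)} For $L=2$, $\Ht$ is triangular in the basis $\{\eta^n\}$, with
eigenvalues
\begin{equation}
  \cE(n)=\varepsilon\frac{[\frac n2]}{[\frac12]}
  \Bigl(v_{2,0}[\tfrac{n-1}2]+v_{1,1}[\tfrac{n+1}2]\Bigr).
  \label{E}
\end{equation}
If these are distinct, there is an eigenpolynomial of each degree.
The closure relation
\begin{equation}
  [\Ht,[\Ht,\eta]\,]=\eta\,R_0(\Ht)+[\Ht,\eta]\,R_1(\Ht)+R_{-1}(\Ht)
  \label{closure}
\end{equation}
holds for all values of the parameters, with
\begin{gather*}
  R_1(z)=rz+u_2,\qquad R_0(z)=rz^2+2u_2z-v_{2,0}v_{1,1},\\
  R_{-1}(z)=sz^2+u_1z-v_{2,0}v_{0,1}.
\end{gather*}

\noindent
{\bf (C)} Let $L=2$ and $\kappa>0$. For imaginary shifts assume, as in
\cite{os}, that
\begin{equation}
  \eta(x)=[\tfrac12]\bigl(\eta(x+\tfrac\delta2)+\eta(x-\tfrac\delta2)
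  -\eta(\tfrac\delta2)-\eta(-\tfrac\delta2)\bigr).
  \label{half}
\end{equation}
Then the system is shape invariant:
\begin{equation}
  \cA\cA^\dagger=\kappa\,\hat{\cA}^\dagger\hat{\cA}+\cE(1).
  \label{shape}
\end{equation}
Here $\hat{\cA}$ is given by \eqref{A} and \eqref{V} with a sinusoidal
coordinate $\hat\eta$ and the quadratic polynomial $\hat W$ of
\eqref{What}. For imaginary shifts $\hat\eta=\eta$. For real shifts
$\hat\eta(x)\propto\eta(x)+\eta(x+1)-\eta(1)$, a finite $N$ is replaced by
$N-1$, and each of the five families of coordinates in \cite{os} is mapped
to itself.

\medskip\noindent
{\bf (D)} Let $M\geq1$. Suppose that $L=3$, or that $L=4$ and
\begin{equation}
  [M-1]v_{4,0}+[M]v_{3,1}=0.
  \label{L4}
\end{equation}
Then $\Ht'\eqdef\Ht-K(\eta)$ preserves $\cV_M$ for a compensation term $K$
of degree at most $L-2$, given explicitly in section four.

\medskip\noindent
{\bf (E)} If $L\geq5$, $(v_{L,0},v_{L-1,1})\neq(0,0)$ and $M\geq2$, there
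is no polynomial $K$ for which $\Ht-K(\eta)$ preserves $\cV_M$.

\medskip
The restriction $M\geq2$ is implicit in \cite{os}. It is necessary, since
for $W=z^L$ the operator $\Ht$ annihilates $\cV_1$ by \eqref{init} below.

\subsection{dual closure relation}

By \eqref{V} and \eqref{uw},
\begin{equation*}
  \varepsilon V_\pm\,(\eta_\pm-\eta)
  =\pm\frac{u(\eta)+(\eta_\pm-\eta)w(\eta)}{\eta_+-\eta_-}.
\end{equation*}
When these two equations are added, $u$ cancels. This gives the second of
\begin{equation}
  \Ht\cdot1=0,\qquad \Ht\cdot\eta=w(\eta),
  \label{init}
\end{equation}
and the first is clear from \eqref{Ht}. When they are multiplied by
$\eta-\eta_\mp$ before being added, $w$ cancels and we get
$-\varepsilon(V_++V_-)\Phi(\eta,\eta)=u(\eta)$.
Since $T^{\pm1}\eta=\eta_\pm T^{\pm1}$ and $\Phi(\eta,\eta_\pm)=0$, it
follows that
\begin{align}
  &\eta^2\Ht-b\,\eta\Ht\eta+\Ht\eta^2-s(\eta\Ht+\Ht\eta)+t\Ht\n
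  &\qquad=\varepsilon\sum_\pm V_\pm
  \bigl(\Phi(\eta,\eta_\pm)T^{\pm1}-\Phi(\eta,\eta)\bigr)=u(\eta).
  \label{key}
\end{align}
This is \eqref{dual} with the commutators written out.

\subsection{$\Ht$ on the polynomial space}
\label{sec:poly}

Apply \eqref{key} to the function $\eta^n$. Together with \eqref{init},
this shows that $\Ht\cdot\eta^n=h_n(\eta)$, where
\begin{equation}
  h_0=0,\quad h_1=w,\quad
  h_{n+2}=(bz+s)h_{n+1}-(z^2-sz+t)h_n+z^nu.
  \label{rec}
\end{equation}
By induction $h_n(z)$ is a polynomial of degree at most $n+L-2$, which
completes the proof of (A). Its coefficients are the matrix elements of
$\Ht$ in the basis $\{\eta^n\}$.

Write $h_n=e_nz^{n+L-2}+f_nz^{n+L-3}+\cdots$. The leading terms of
\eqref{rec} give $e_0=0$, $e_1=w_{L-1}$ and $e_{n+2}=be_{n+1}-e_n+u_L$.
Hence the differences $\omega_n\eqdef e_{n+1}-e_n$ obey
\begin{equation}
  \omega_{n+2}=b\omega_{n+1}-\omega_n,\qquad
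  \omega_0=\varepsilon v_{L-1,1},\quad
  \omega_1=\varepsilon(v_{L,0}+bv_{L-1,1}).
  \label{omegarec}
\end{equation}
The numbers $[n]$ obey the same recursion, with $[0]=0$, $[1]=1$, $[2]=b$.
Therefore
\begin{equation}
  \omega_n=\varepsilon\bigl([n]v_{L,0}+[n+1]v_{L-1,1}\bigr).
  \label{omega}
\end{equation}
The sum $e_n=\omega_0+\cdots+\omega_{n-1}$ telescopes, because
$[\frac12][j]=[\frac{j+1}2][\frac j2]-[\frac j2][\frac{j-1}2]$:
\begin{equation}
  e_n=\varepsilon\frac{[\frac n2]}{[\frac12]}
  \Bigl(v_{L,0}[\tfrac{n-1}2]+v_{L-1,1}[\tfrac{n+1}2]\Bigr).
  \label{en}
\end{equation}

\section{Exactly Solvable $\Ht$}

In this section $L=2$. By (A), $\Ht$ is triangular with diagonal entries
$\cE(n)=e_n$, which is \eqref{E}. In particular $\cE(1)=w_1$.
By the Cayley-Hamilton theorem on $\cV_n$, the polynomial
\begin{equation}
  P_n(\eta)\eqdef\prod_{j=0}^{n-1}\bigl(\Ht-\cE(j)\bigr)\cdot\eta^n
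\end{equation}
satisfies $\Ht\cdot P_n=\cE(n)P_n$. Its coefficient of $\eta^n$ is
$\prod_{j<n}(\cE(n)-\cE(j))$, so it has degree $n$ when the eigenvalues
are distinct.

\subsection{closure relation}
\label{sec:closure}

With the commutators written out, \eqref{closure} is the assertion that
\begin{equation}
  \cC\eqdef\Ht^2\eta-b\,\Ht\eta\Ht+\eta\Ht^2-s\Ht^2
  -u_2(\Ht\eta+\eta\Ht)-u_1\Ht
\end{equation}
equals $-v_{2,0}(v_{1,1}\eta+v_{0,1})$. Any two operators $X$, $Y$ satisfy
\begin{alignat*}{2}
  [X,Y^2X+XY^2]&=[X^2Y+YX^2,Y],\qquad& [X,YXY]&=[XYX,Y],\\
  {}[X,Y^2]&=[XY+YX,Y],& [X,YX+XY]&=[X^2,Y].
\end{alignat*}
We take $X=\eta$, $Y=\Ht$ and then use \eqref{key}:
\begin{align}
  [\eta,\cC]&=\bigl[\eta^2\Ht-b\,\eta\Ht\eta+\Ht\eta^2-s(\eta\Ht+\Ht\eta)
  -u_2\eta^2-u_1\eta,\ \Ht\bigr]\n
  &=[u_0-t\Ht,\Ht]=0.
\end{align}

It follows that $\cC$ is multiplication by a function. For real shifts
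this is because $\eta$ is a diagonal matrix with distinct entries.
For imaginary shifts, write $\cC=\sum_{|j|\leq2}C_j(x)T^j$. Then
$(\eta-\eta_j)C_j=0$, and $\eta-\eta_j$ is not identically zero for
$j=\pm1,\pm2$, since $\eta,\eta_+,\eta_-$ are pairwise distinct.
So only $C_0$ survives.

The function is found by acting on $1$. By \eqref{init},
\begin{equation}
  \cC\cdot1=\Ht\cdot w(\eta)-u_2w(\eta)=(w_1-u_2)w(\eta)
  =-v_{2,0}(v_{1,1}\eta+v_{0,1}).
\end{equation}
This proves (B). The relations \eqref{dual} and \eqref{closure} together
are those of the Askey-Wilson algebra.

\subsection{shape invariance}
\label{sec:shape}

Let $S$ be the shift by $\theta$, where $\theta=\frac\delta2$ for
imaginary shifts and $\theta=0$ for real shifts. In both cases \eqref{A}
gives
\begin{equation*}
  S\cA\cA^\dagger S^{-1}=\varepsilon\bigl(T\sqrt{V_+V_-}
  +\sqrt{V_+V_-}\,T^{-1}-V_+(x)-V_-(x+\delta)\bigr).
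\end{equation*}
On a finite lattice the last row and column of $\cA\cA^\dagger$ vanish,
and this formula and \eqref{shape} refer to $0\leq x\leq N-1$.
The operator $\kappa S\hat{\cA}^\dagger\hat{\cA}S^{-1}$ is \eqref{H} with
$V_\pm$ replaced by $U_\pm(x)\eqdef\kappa\hat V_\pm(x+\theta)$.
So, with matching branches of the square roots as in \cite{os},
\eqref{shape} reads
\begin{align}
  U_+(x)U_-(x+\delta)&=V_+(x+\delta)V_-(x+\delta),
  \label{si1}\\
  U_+(x)+U_-(x)&=V_+(x)+V_-(x+\delta)+\varepsilon\cE(1).
  \label{si2}
\end{align}
These equations are solved by
\begin{equation}
  U_+(x)=V_+(x+\delta)\,\frac{\eta_2-\eta_1}{\eta_1-\eta_0},\qquad
  U_-(x)=V_-(x)\,\frac{\eta_0-\eta_{-1}}{\eta_1-\eta_0}.
  \label{U}
\end{equation}
Indeed, the two fractions cancel in \eqref{si1}. The equation
$\Ht\cdot\eta=w(\eta)$, taken at $x+\delta$ and at $x$, gives
\begin{equation*}
  U_+(x)-V_-(x+\delta)=\frac{\varepsilon w(\eta_1)}{\eta_1-\eta_0},\qquad
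  V_+(x)-U_-(x)=\frac{\varepsilon w(\eta_0)}{\eta_1-\eta_0}.
\end{equation*}
Their difference is \eqref{si2}, because $w$ is linear with slope
$\cE(1)$.

It remains to bring $U_\pm$ to the form \eqref{V}. Put
$\zeta\eqdef\eta_0+\eta_1$, $\zeta_\pm\eqdef\zeta(x\pm\delta)$ and
$c\eqdef b+2>0$. The first equation of \eqref{eta}, at $x+\delta$ and at
$x$, becomes
\begin{equation}
  \zeta+\zeta_+=c\eta_1+s,\qquad \zeta+\zeta_-=c\eta_0+s.
  \label{zeta}
\end{equation}
Thus $\zeta_+-\zeta_-=c(\eta_1-\eta_0)$, while
$\zeta_+-\zeta=\eta_2-\eta_0$ and $\zeta_--\zeta=\eta_{-1}-\eta_1$.
Inserting \eqref{V} in \eqref{U}, we obtain
\begin{equation*}
  U_+=\frac{c\,W(\eta_1,\zeta_+-\eta_1)}{(\zeta_+-\zeta)(\zeta_+-\zeta_-)},
  \qquad
  U_-=\frac{c\,W(\eta_0,\zeta_--\eta_0)}{(\zeta_--\zeta)(\zeta_--\zeta_+)}.
\end{equation*}
By \eqref{zeta}, $\eta_1$ depends on $(\zeta,\zeta_+)$ exactly as $\eta_0$
depends on $(\zeta,\zeta_-)$. The two numerators are therefore values of
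one polynomial. More precisely, if
\begin{equation}
  \zeta(x)=m\,\hat\eta(x+\theta)+\ell\qquad(m>0,\ \ell\in\mathbb{R}),
  \label{etahat}
\end{equation}
then $\hat V_\pm$ has the form \eqref{V} in the coordinate $\hat\eta$,
with the real polynomial
\begin{equation}
  \hat W(z,y)=\frac{c}{\kappa m^2}\,W(\xi,\,my+\ell-\xi),\qquad
  \xi\eqdef\frac{m(z+y)+2\ell-s}{c}.
  \label{What}
\end{equation}
The substitution is affine and invertible, so $\hat W$ is again quadratic.

\paragraph{pure imaginary shifts case}
The assumption \eqref{half}, taken at $x+\frac\delta2$, is \eqref{etahat}
with $\hat\eta=\eta$, $m=[\frac12]^{-1}$ and
$\ell=\eta(\frac\delta2)+\eta(-\frac\delta2)$, which is real.
Since $\hat W$ is real, $\hat V_-=\hat V_+^*$.

\paragraph{real shifts case}
We define $\hat\eta$ by \eqref{etahat} with $\ell=\eta(1)$ and any $m>0$.
It is increasing and vanishes at $0$, and the three differences computed
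after \eqref{zeta} do not vanish.
The equation $\Phi(\eta_0,\eta_1)=0$ reads
$c\eta_0\eta_1=\zeta^2-s\zeta+t$. So the sum and the product of the two
equations \eqref{zeta} give
\begin{equation*}
  \zeta_++\zeta_-=b\zeta+2s,\qquad \zeta_+\zeta_-=\zeta^2-2s\zeta+ct+s^2.
\end{equation*}
These have the form \eqref{eta}, which by \eqref{Phi} is preserved under
affine changes of the coordinate. Hence $\hat\eta$ is sinusoidal.
From \eqref{U} we see that $U_-(0)=0$, that $U_+(N-1)=0$ in the finite
case, and that $U_\pm>0$ at the other points of the new lattice.
The five families are listed with their partners in the Appendix.
This proves (C).

\paragraph{remark}
The individual parameters $\hat v_{k,l}$ are the coefficients of
\eqref{What} after $y^2$ has been eliminated by the conic \eqref{Phi} of
$\hat\eta$. For example, in top degree $y^2$ is replaced by $bzy-z^2$,
which gives $\kappa\hat v_{2,0}=-v_{1,1}$ and
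$\kappa\hat v_{1,1}=v_{2,0}+[2]v_{1,1}$, as in \cite{os}.

\section{Quasi-Exactly Solvable $\Ht'$}

For $\Ht'=\Ht-K(\eta)$ we have $\Ht'\cdot\eta^n=h_n(\eta)-K(\eta)\eta^n$.
If $\deg K\leq L-2$, this lies in $\cV_M$ whenever $n\leq M-L+2$, so only
the highest powers in $\cV_M$ need attention.

\subsection{QES with $L=3,4$}

For $L=3$ take $K=e_M\eta$. It cancels the only term of $h_M$ of degree
above $M$, and therefore $\Ht'\cV_M\subseteq\cV_M$.

For $L=4$ take $K=e_M\eta^2+f_M\eta$, so that again
$\Ht'\cdot\eta^M\in\cV_M$. The only remaining term of degree above $M$ is
$(e_{M-1}-e_M)\eta^{M+1}$ in $\Ht'\cdot\eta^{M-1}$. It vanishes exactly
when $\omega_{M-1}=0$, which by \eqref{omega} is \eqref{L4}.
This proves (D).

The coefficient $e_M$ is given by \eqref{en}. For $L=4$ the next terms of
\eqref{rec} give $f_0=0$, $f_1=w_2$ and
$f_{n+2}=bf_{n+1}-f_n+u_3+s(e_n+e_{n+1})$, whence\footnote{The numbers
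$e_M$, $f_M$ are those defined as $e_0(M)$, $e_1(M)$ in \cite[\S4.2]{os}.
The simplified expressions printed there (arXiv version of March 2009)
disagree with that definition and should be replaced by \eqref{en} and
\eqref{fM}. For $r=0$ and $M=2$, for instance, \eqref{L4} gives
$e_2=-\frac12\varepsilon v_{4,0}$, whereas the printed expression gives
$-\frac45\varepsilon v_{4,0}$.}
\begin{equation}
  f_M=[M]w_2+\sum_{j=0}^{M-2}[M-1-j]\bigl(u_3+s(e_j+e_{j+1})\bigr).
  \label{fM}
\end{equation}

\subsection{non-QES for $L\geq5$}

Suppose that $\Ht'\cV_M\subseteq\cV_M$ with $L\geq5$ and $M\geq2$.
Since $h_M-Kz^M$ has degree at most $M$, we have $\deg K\leq L-2$.
For $n=M-2,M-1,M$ the exponent $n+L-2$ exceeds $M$, so each of these three
$e_n$ equals the coefficient of $z^{L-2}$ in $K$.
Hence $\omega_{M-2}=\omega_{M-1}=0$. Running \eqref{omegarec} backwards
gives $\omega_0=\omega_1=0$, that is $v_{L,0}=v_{L-1,1}=0$.
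This proves (E).

\section{Summary}

The form \eqref{V} of the potential functions enters (A), (B), (D) and (E)
only through the dual closure relation \eqref{key} and the initial values
\eqref{init}. The whole proof has three steps:
\begin{enumerate}
\item[(1)] Apply \eqref{key} to $\eta^n$. The resulting recursion gives
the degree bound, the spectrum and the answer to the QES problem.
\item[(2)] For $L=2$, take the commutator of \eqref{key} with $\Ht$.
The closure relation then needs to be tested only on the constant function.
\item[(3)] For $L=2$, take the difference of $\Ht\cdot\eta=w(\eta)$ at two
neighbouring points and pass to the coordinate $\eta(x)+\eta(x+\delta)$.
This gives shape invariance.
\end{enumerate}

\appendix
\section{List of Partner Coordinates}

For the five families of real shift coordinates in \cite{os}
($0<q<1$, $\epsilon'=\pm1$), the relation
$\eta(x)+\eta(x+1)-\eta(1)=m\,\hat\eta(x)$ holds with the following data:
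\begin{equation}
  \begin{array}{llll}
  &\eta(x)&m&\hat\eta(x)\\[3pt]
  \text{(i)}'&x&2&x\\
  \text{(ii)}'&\epsilon'x(x+d)&2&\epsilon'x(x+d+1)\\
  \text{(iii)}'&1-q^x&1+q&1-q^x\\
  \text{(iv)}'&q^{-x}-1&1+q^{-1}&q^{-x}-1\\
  \text{(v)}'&\epsilon'(q^{-x}-1)(1-dq^x)\quad&1+q^{-1}\quad&
  \epsilon'(q^{-x}-1)(1-dq^{x+1}).
  \end{array}
\end{equation}
Both sides vanish at $x=0$, so in each line it is enough to compare the
coefficients of $x$ and $x^2$, or of $q^{\pm x}$.

\end{document}
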